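# A short proof of the series representation for orthogonal polynomials on a disk with circular holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henegan and Miña-Díaz found a series representation for the polynomials orthogonal over a disk with finitely many circular holes. They assumed that a certain Poincaré series converges absolutely. We give a short, elementary proof that needs no such assumption: the representation is a geometric series of operators. Their three asymptotic theorems follow, now for every such domain. We also show that their assumption, which they expected always to hold, can fail.

## 1. Introduction

### Setting

Write $\mathbb D_r=\{|z|<r\}$, $\mathbb D=\mathbb D_1$ and $dA=\pi^{-1}dx\,dy$. Let $H_j=\{|z-c_j|<r_j\}$, $1\le j\le s$, be disks whose closures are disjoint and lie in $\mathbb D$. Put
$$\mathcal D=\mathbb D\setminus\bigcup_j\overline{H_j}.$$
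Let $P_n$ be the monic polynomial of degree $n$ with $\int_{\mathcal D}P_n\bar z^k\,dA=0$ for $0\le k<n$, and let $\kappa_n^{-2}=\int_{\mathcal D}|P_n|^2dA$.

There are unique $a_j\in H_j$ and $\sigma_j\in(0,1)$ such that
$$\Phi_j(z)=\frac{\bar a_j}{|a_j|}\,\frac{z-a_j}{1-\bar a_jz}$$
maps $H_j$ onto $\mathbb D_{\sigma_j}$ (take $\Phi_j(z)=z$ if $a_j=0$). Define
$$T_j(z)=\Phi_j^{-1}\bigl(\sigma_j^2\Phi_j(z)\bigr)=c_j+\frac{r_j^2z}{1-\bar c_jz}.\tag{1}$$
The two expressions agree because each is reflection in $\partial\mathbb D$ followed by reflection in $\partial H_j$. Put
$$\rho_a=\max_j|a_j|,\qquad b_j=|c_j|+r_j,\qquad b=\max_jb_j.$$
As in [HM], we leave aside the concentric annulus, for which $P_n=z^n$. Thus $0<\rho_a<b<1$.

Let $\mathcal T$ be the set of finite compositions of the $T_j$, including the identity. The $T_j$ map $\mathbb D$ injectively into the disjoint disks $H_j$, so different words give different maps. Let $|\tau|$ denote word length. **Sums over $\mathcal T$ and its subsets are grouped by length**, that is, they mean $\sum_\ell\sum_{|\tau|=\ell}$.

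Following [HM], set $f_{n,0}=1$ and
$$f_{n,2k+1}(z)=\sum_{|\tau|\ge1}\Bigl(\tau(z)^{n+1}f_{n,2k}(\tau(z))-\tau(0)^{n+1}f_{n,2k}(\tau(0))\Bigr),\tag{2}$$
$$f_{n,2k+2}(z)=-\frac1{2\pi i}\oint_{|\zeta|=r}\frac{\zeta^{-n-1}f_{n,2k+1}(\zeta)}{\zeta-z}\,d\zeta,\qquad |z|<r<1/\rho_a.\tag{3}$$

**Theorem 1.** *For every such domain $\mathcal D$, the functions $f_{n,k}$ are well defined and analytic in $\mathbb D_{1/\rho_a}$. For each $\rho<1/\rho_a$ and all sufficiently large $n$,*
$$P_n(z)=\frac1{n+1}\,\frac d{dz}\Bigl(z^{n+1}\sum_{k\ge0}f_{n,2k}(z)+\sum_{k\ge0}f_{n,2k+1}(z)\Bigr),\qquad z\in\mathbb D_\rho,$$
*where both series converge absolutely and uniformly. Moreover,*
$$(n+1)\kappa_n^{-2}=\sum_{k\ge0}f_{n,2k}(0).$$

### Previous results

Korovkin's work [Ko] gives $\kappa_n\sim\sqrt{n+1}$ and $P_n(z)/z^n\to1$ for $|z|>b$. Comparison results for more general holes are in [SSST] and [SS].

The best results for circular holes are due to Henegan and Miña-Díaz [HM]; see also [He]. Their main result, [HM, Theorem 4.4], is Theorem 1 under the hypothesis
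$$\sum_{\tau\in\mathcal T}|\tau'|\ \text{ converges locally uniformly in }\mathbb D_{1/\rho_a}.\tag{A}$$
Under (A) the sum (2) converges absolutely, so grouping it by length changes nothing. They verify (A) in several cases and conjecture that it always holds.

Their proof expands a reproducing kernel over $\mathcal T$ and bounds the $f_{n,k}$ by a simultaneous induction on four inequalities. It then obtains a polynomial by analytic continuation and Liouville's theorem, and checks orthogonality by contour integration against a second kernel. I know of no other proof.

### What is new

1. **A simpler proof of the main theorem, without (A).** The complete proof is Section 2. It uses only the Bergman projection of the unit disk, Cauchy's formula and geometric series.
2. **Short, unconditional proofs of the asymptotic theorems** [HM, Theorems 1.3, 1.5, 1.6], in Sections 3 and 4. In particular, the singular integral estimate [HM, Proposition 5.2] is no longer needed.
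3. **A counterexample to (A)**, in Section 5. Hence the results here are strictly more general than those of [HM].

Several ingredients have precedents. The integral identity behind Lemma 2, the functions $m_j$ below, and the contour in Section 3 appear in [HM]; what we need about them is proved here. Weighted Wiener norms were used for orthogonal polynomials on the circle by Baxter [Ba], and Neumann series expansions of those polynomials appear in [MMS]. The comparison with exponentials in Section 4 follows an idea of [DMN]. Mityushev [Mi] showed that Poincaré series for circular domains converge uniformly even when they do not converge absolutely. No result of these papers is assumed.

Throughout, $C$ denotes constants independent of $n$, $\ell$ and $f$.

## 2. Proof of Theorem 1

Define
$$L_jf=T_j'\cdot(f\circ T_j),\qquad L=\sum_jL_j.$$
By the chain rule, $L^\ell f=\sum_{|\tau|=\ell}\tau'\cdot(f\circ\tau)$.

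### The operator $L$ integrates over the holes

Let $A^2$ be the space of analytic functions in $L^2(\mathbb D,dA)$.

**Lemma 2.** *For $f\in A^2$ we have $\|Lf\|_{A^2}\le b\|f\|_{A^2}$ and*
$$(I-L)f=\sum_{k\ge0}(k+1)\Bigl(\int_{\mathcal D}f(\zeta)\,\bar\zeta^k\,dA(\zeta)\Bigr)z^k.\tag{4}$$

*Proof.* Fix $z\in\mathbb D$ and put $u=r_jz/(1-\bar c_jz)\in\mathbb D$. Substituting $\zeta=c_j+r_jw$ and using the reproducing formula of the unit disk gives
$$\int_{H_j}\frac{f(\zeta)\,dA(\zeta)}{(1-z\bar\zeta)^2}=T_j'(z)\int_{\mathbb D}\frac{f(c_j+r_jw)\,dA(w)}{(1-u\bar w)^2}=T_j'(z)f(c_j+r_ju)=L_jf(z).$$
So $Lf$ is the orthogonal projection of $f1_{\bigcup H_j}$ onto $A^2$. Hence $(I-L)f$ is the projection of $f1_{\mathcal D}$, which is (4). Since the holes lie in $\mathbb D_b$,
$$\|Lf\|_{A^2}^2\le\int_{\mathbb D_b}|f|^2dA\le b^2\|f\|_{A^2}^2.\qquad\square$$

### Passing to other radii

Let $W_r$ be the Banach algebra of power series $f=\sum\hat f_kz^k$ with $\|f\|_r=\sum|\hat f_k|r^k<\infty$. We also write $\|\cdot\|_r$ for the operator norm on $W_r$. By (1), for $|c_j|r<1$,
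$$\|T_j\|_r=\max_{|z|=r}|T_j(z)|=m_j(r):=|c_j|+\frac{r_j^2r}{1-|c_j|r}.$$

If $c_j=0$, then $m_j(r)=r_j^2r$. Otherwise $m_j$ is conjugate to $T_j$ by a rotation, so its two fixed points have moduli $|a_j|$ and $1/|a_j|$. The function $m_j(r)-r$ is positive at $0$, negative at $1$, and tends to $+\infty$ as $r\uparrow1/|c_j|$. It therefore vanishes at $|a_j|$ and $1/|a_j|$ and is negative between them.

Consequently the continuous increasing function $m=\max_jm_j$ satisfies
$$\rho_a<m(r)<r\qquad\text{for }r\in\mathcal I:=(\rho_a,1/\rho_a).$$
Its iterates at any point of $\mathcal I$ thus decrease to $\rho_a$. Since $\|T_j^{\,k}\|_r\le m(r)^k$ for the $k$th power of the function $T_j$, we have
$$\|Lf\|_r\le C\|f\|_{m(r)},\qquad r\in\mathcal I.\tag{5}$$

Let $Q=Q_n$ be the operator that deletes the terms of degree less than $n$ from a power series. Then $\|Q\|_r=1$.

**Lemma 3.** *For $r\in\mathcal I$, the series $B=\sum_{\ell\ge1}L^\ell$ converges in operator norm on $W_r$, so that $I+B=(I-L)^{-1}$. Moreover, $\|BQ\|_r\le C(m(r)/r)^n$.*

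*Proof.* Iterating (5), we find $N$ such that $L^N$ is bounded from $W_r$ to $W_1$ and from $W_b$ to $W_r$. The inclusions $W_1\subset A^2\subset W_b$ are bounded, the second by Cauchy–Schwarz. Factor $L^{\ell+2N}$ as
$$W_r\xrightarrow{\ L^N\ }A^2\xrightarrow{\ L^\ell\ }A^2\xrightarrow{\ L^N\ }W_r.$$
Lemma 2 gives $\|L^{\ell+2N}\|_r\le Cb^\ell$, so the series converges. Finally, $B=(I+B)L$, and (5) gives
$$\|BQf\|_r\le C\|Qf\|_{m(r)}\le C(m(r)/r)^n\|f\|_r.\qquad\square$$

### The geometric series

Fix $r\in\mathcal I$, and let $n$ be so large that $\|BQ\|_r\le\frac12$. Put
$$g_k=(-QB)^kz^n,\qquad g=\sum_{k\ge0}g_k,\qquad P=g+Bg.$$
Since $g_k=Qg_k$, we have $\|g_k\|_r\le2^{-k}r^n$. So the series converges in $W_r$, and $g=Qg=z^n-QBg$. Therefore
$$QP=z^n,\qquad(I-L)P=g.$$
The first identity says that $P$ is a monic polynomial of degree $n$. The series $g$ has no terms of degree less than $n$, so the second identity and (4) show that $P$ is orthogonal over $\mathcal D$ to $1,\dots,z^{n-1}$. Comparing also the coefficients of $z^n$ in (4), we obtain
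$$P_n=\sum_{k\ge0}g_k+\sum_{k\ge0}Bg_k,\qquad(n+1)\kappa_n^{-2}=\hat g_n.\tag{6}$$

It remains to match the notation. With $Jf=(n+1)\int_0^zf$, we claim that
$$z^{n+1}f_{n,2k}=Jg_k,\qquad f_{n,2k+1}=JBg_k.\tag{7}$$
The first identity holds for $k=0$. If it holds for $k$, the words of length $\ell$ contribute $JL^\ell g_k$ to (2), which gives the second. By Cauchy's formula, (3) says that $-z^{n+1}f_{n,2k+2}$ is the part of $f_{n,2k+1}$ of degree at least $n+1$. That part is $JQBg_k=-Jg_{k+1}$, which proves the claim.

This induction works for every $n$ and every $r\in\mathcal I$, so all the $f_{n,k}$ are well defined and analytic in $\mathbb D_{1/\rho_a}$. Now take $r\ge\rho$. Since $J$ is bounded on $W_r$, (6) and (7) give Theorem 1. $\blacksquare$

## 3. Exterior asymptotics and the norms

Let $j$ satisfy $b_j=b$. Then $c_j\ne0$, since a hole centred at $0$ would have another hole reaching farther out. Put
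$$x_j=\frac{c_j}{b|c_j|},\qquad d=\frac{|c_j|-r_j}{b},\qquad Z=\frac z{x_j},$$
$$R_j(w,z)=-\frac{(1+w)(1-d-dw)-Z\bigl(1-d-\frac{1+d^2}{1+d}w\bigr)}{\sqrt{1-d^2(1+w)}\,\Bigl((1-Z)^2+w\bigl(1-\frac{2d}{1+d}Z\bigr)\Bigr)}.$$
This is the function $R_j$ of [HM], with its two cases merged; in their notation $d=x_j/y_j$ and $b=1/\rho_x$. Define $C_k$ and $\beta_{n,k}$ by
$$\sum_{j:\,b_j=b}R_j(w,z)=\sum_{k\ge0}C_k(z)w^k,\qquad\beta_{n,k}=\frac{\Gamma(k+\frac12)\,\Gamma(n-k+\frac32)}{\Gamma(n+2)}\asymp n^{-k-1/2}.$$
The next theorem contains [HM, Theorems 1.3 and 1.5].

**Theorem 4.**

*(a) For $r\in\mathcal I$, we have $P_n(z)/z^n=1+O((m(r)/r)^n)$ uniformly on $|z|=r$.*

*(b) There are functions $K_n$, analytic in $\mathbb D_{1/\rho_a}$, such that $(n+1)\kappa_n^{-2}=1+K_n(0)$ and, in that disk,*
$$P_n=z^n(1+K_n)+LP_n=\sum_{\tau\in\mathcal T}\tau(z)^n\tau'(z)\bigl(1+K_n(\tau(z))\bigr).$$

*(c) Let $E_n(z)=K_n(z)$ for $|z|<1/b$ and $E_n(z)=P_n(z)/z^n-1$ for $|z|>1/b$. Uniformly for $z$ bounded away from the circle $|z|=1/b$,*
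$$E_n(z)\sim\frac{b^{2n+2}}{2\pi}\sum_{k\ge0}C_k(z)\beta_{n,k}.$$
*In particular, $E_n(z)=O(n^{-1/2}b^{2n})$.*

*Proof.* By (4) we may define $K_n$ by $(I-L)P_n=z^n(1+K_n)$. Then (b) follows from (4) and Lemma 3. In Section 2 we have $P_n-z^n=(I-Q)Bg$ and $z^nK_n=-QBg$, so
$$\|P_n-z^n\|_r+r^n\|K_n\|_r=\|BQg\|_r\le Cm(r)^n.\tag{8}$$
This proves (a).

For (c), note that $z^{-n}LP_n=(z^{-n}P_n-1)-K_n$, where the bracket contains only negative powers. Hence
$$E_n(z)=-\frac1{2\pi i}\oint_{|\zeta|=1/b}\frac{\zeta^{-n}LP_n(\zeta)}{\zeta-z}\,d\zeta.$$
We have $m_j(1/b)\le m_j(1/b_j)=b_j$, and so $m(1/b)=b$. By (5) and (8),
$$\|L(P_n-z^n)\|_{1/b}\le Cm(b)^n,\qquad\|L_jz^n\|_{1/b}\le Cb_j^n.$$
Since $m(b)<b$, replacing $LP_n$ by $\sum_{b_j=b}L_jz^n$ changes the integral by an amount exponentially smaller than $b^{2n}$.

Fix $j$ with $b_j=b$, and let $p=|c_j|/b=(1+d)/2$. Then $T_j(x_ju)=b^2x_j\phi(u)$, where
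$$\phi(u)=p+\frac{(1-p)^2u}{1-pu}=u+\frac{p(u-1)^2}{1-pu}.$$
The $j$th term of the integral is $b^{2n+2}$ times
$$-\frac1{2\pi i}\oint_{|u|=1}\Bigl(\frac{\phi(u)}u\Bigr)^n\frac{\phi'(u)\,du}{u-Z}.\tag{9}$$

The Taylor coefficients of $\phi$ are positive and sum to $1$. Thus $|\phi(u)/u|<1$ on the unit circle except at $u=1$. By the second formula for $\phi$, the same inequality holds in the two sectors $|\operatorname{Re}(u-1)|\le\frac12|\operatorname{Im}u|$, $0<|u-1|<\varepsilon$, for small $\varepsilon$. Choose $\varepsilon$ also less than half the distance from $1$ to each of $0$, $1/p$ and $Z$.

For $t=1+w$, the equation $u/\phi(u)=t$ reads $pu^2-(1+dt)u+pt=0$. Its roots are
$$u_\pm=\frac{1+dt\pm i\sqrt{w(1-d^2t)}}{2p}.$$
For $0\le w\le\delta$, with $\delta$ small, they trace an arc through $1$ that otherwise lies in the two sectors. Deform the circle near $1$ to follow this arc, joining the ends of the arc to the circle inside the sectors. Off the arc, $|\phi(u)/u|$ is bounded by a constant less than $1$, so that part of (9) is exponentially small.

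On the arc, $v=\phi(u_\pm)=u_\pm/t$ satisfies $ptv^2-(1+dt)v+p=0$. Implicit differentiation gives
$$\frac{\partial}{\partial w}\phi(u_\pm)=\pm\frac{i(u_\pm-pt)}{t^2\sqrt{w(1-d^2t)}}.$$
So the arc contributes to (9) the amount
$$-\frac1{2\pi}\int_0^\delta\sum_\pm\frac{u_\pm-pt}{u_\pm-Z}\,\frac{t^{-n-2}\,dw}{\sqrt{w(1-d^2t)}}=\frac1{2\pi}\int_0^\delta\frac{R_j(w,z)\,dw}{(1+w)^{n+2}\sqrt w}.$$
Here we used $u_+u_-=t$ and $u_++u_-=S:=(1+dt)/p$, which show that the sum over $\pm$ equals
$$\frac{t(1-dt)-Z(S-2pt)}{t-SZ+Z^2}.$$

For small $\delta$, the function $R_j(\cdot,z)$ is analytic and bounded in $|w|\le2\delta$, uniformly in $z$. Insert its Taylor expansion with remainder, and use
$$\int_0^\infty w^{k-1/2}(1+w)^{-n-2}\,dw=\beta_{n,k}.$$
The part $w>\delta$ of this integral is exponentially small, so (c) follows. $\square$

## 4. Interior asymptotics

Let $\Lambda=\{j:|a_j|=\rho_a\}$ and $\alpha=\rho_a^{-1}-\rho_a$. For $0<q<1$ and $\operatorname{Re}t<0$, let $\Theta_q(t)=t\sum_{v\in\mathbb Z}q^ve^{q^vt}$. For $j\in\Lambda$ put
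$$e_{j,n}=\frac{\Phi_j'}{\Phi_j}\,\Theta_{\sigma_j^2}(n\alpha\Phi_j),\qquad F_{j,n}=\sum_{\tau\in\mathcal T\setminus T_j\mathcal T}\tau'\cdot(e_{j,n}\circ\tau).$$
The next theorem is [HM, Theorem 1.6] without (A).

**Theorem 5.** *Uniformly on compact subsets of $\overline{\mathbb D}_{\rho_a}\setminus\{a_j:j\in\Lambda\}$,*
$$P_n(z)=z^n+\frac1n\sum_{j\in\Lambda}a_j^{n+1}F_{j,n}(z)+O(\rho_a^n/n^2).$$
*For $j\in\Lambda$, we have $P_n(a_j)=a_j^n/(1-\sigma_j^2)+O(\rho_a^n/n)$.*

*Proof.* **One hole.** Fix $j\in\Lambda$ and put $q=\sigma_j^2$. Write $\Phi_j^{-1}=a_j\psi$, where
$$\psi(t)=\frac{1+t/\rho_a}{1+\rho_at}=1+\alpha t+O(t^2).$$
The set $G=\{|\psi|<1\}=\Phi_j(\mathbb D_{\rho_a})$ is a disk in the left half-plane with $0$ on its boundary. Hence $q(\overline G\setminus\{0\})\subset G$, and the open set
$$\Omega_j=\{z\in\mathbb D:|T_j(z)|<\rho_a\}=\{z\in\mathbb D:q\Phi_j(z)\in G\}$$
contains $\overline{\mathbb D}_{\rho_a}\setminus\{a_j\}$.

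Let $S_j=\sum_{v\ge1}L_j^vz^n$. This series converges in $W_r$ for $r\in\mathcal I$, by Lemma 3 applied to the single hole $H_j$. With $t=\Phi_j(z)$,
$$S_j=a_j^{n+1}\Phi_j'\sum_{v\ge1}q^v\psi(q^vt)^n\psi'(q^vt),\qquad\frac{e_{j,n}}n=\Phi_j'\sum_{v\in\mathbb Z}q^v\alpha e^{n\alpha q^vt}.$$

Let $z$ range over a compact subset of $\Omega_j$, and let $0<x\le q$. Then $xt\in G$, and both $|\psi(xt)|$ and $|e^{\alpha xt}|$ are at most $e^{-cx}$ for a fixed $c>0$. For small $x$ this follows from the expansion of $\psi$, and for the remaining $x$ from compactness. Also $\psi(xt)-e^{\alpha xt}=O(x^2)$ and $\psi'(xt)-\alpha=O(x)$. Thus, with $y=nx$,
$$x\,\bigl|\psi(xt)^n\psi'(xt)-\alpha e^{n\alpha xt}\bigr|\le C(x^2+nx^3)e^{-cnx}=Cn^{-2}(y^2+y^3)e^{-cy}.$$
The sum of $(y^2+y^3)e^{-cy}$ over the geometric progression $y=nq^v$ is bounded independently of $n$. The terms of $e_{j,n}/n$ with $v\le0$ have an exponentially small sum. Therefore
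$$S_j=a_j^{n+1}e_{j,n}/n+O(\rho_a^n/n^2)\quad\text{locally uniformly in }\Omega_j.\tag{10}$$

**All holes.** For $j\in\Lambda$ and $i\ne j$ we have $T_i(\overline{\mathbb D}_{\rho_a})\subset\overline{\mathbb D}_{\rho_a}\cap H_i\subset\Omega_j$. Choose $\rho_a<r<r'<1$ so close to $\rho_a$ that

- $T_i(\overline{\mathbb D}_{r'})\subset\Omega_j$ for all such $i,j$;
- $rb^2<\rho_a$;
- $m_i(r)<\rho_a$ for $i\notin\Lambda$.

For $f$ analytic in $\Omega_j$, define on $\Omega_j\cap\mathbb D_r$
$$U_jf=f+(I-L)^{-1}\sum_{i\ne j}L_if=\sum_{\tau\in\mathcal T\setminus T_j\mathcal T}\tau'\cdot(f\circ\tau).$$
Cauchy's estimates on $|z|=r'$ bound $\|L_if\|_r$ by $C\max|f|$, with the maximum over a fixed compact subset of $\Omega_j$. So by Lemma 3, $F_{j,n}=U_je_{j,n}$ is well defined, and $U_j$ preserves the order of the error in (10).

Since $(I-L)U_jS_j=(I-L_j)S_j=L_jz^n$, applying $I-L$ to both sides verifies the identity
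$$P_n=z^n+\sum_{j\in\Lambda}U_jS_j+(I-L)^{-1}\Bigl(z^nK_n+\sum_{i\notin\Lambda}L_iz^n\Bigr)\quad\text{in }W_r.$$
By (8), $\|z^nK_n\|_r\le r^n\|K_n\|_{1/b}\le C(rb^2)^n$. Also $\|L_iz^n\|_r\le Cm_i(r)^n$. Hence the last term is exponentially smaller than $\rho_a^n$, and (10) gives the first assertion.

**The points $a_j$.** Since $\Theta_q(qt)=\Theta_q(t)$, the functions $e_{j,n}$, and hence the $F_{j,n}$, are locally bounded uniformly in $n$. Thus $P_n(z)=O(\rho_a^n/n)$ for each $z\in\mathbb D_{\rho_a}$.

For $j\in\Lambda$ and $i\ne j$, the point $T_i(a_j)$ lies in $\mathbb D_{\rho_a}$. Indeed, $a_j\in\Omega_i$ if $i\in\Lambda$, and $m_i(\rho_a)<\rho_a$ otherwise. Now evaluate $P_n=z^n(1+K_n)+LP_n$ at $a_j$. Since $T_j(a_j)=a_j$ and $T_j'(a_j)=\sigma_j^2$, we get
$$(1-\sigma_j^2)P_n(a_j)=a_j^n+O(\rho_a^n/n).\qquad\square$$

## 5. Hypothesis (A) can fail

**Proposition 6.** *There are a domain $\mathcal D$ as above and a point $z\in\mathbb D$ with $\sum_{\tau\in\mathcal T}|\tau'(z)|=\infty$.*

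*Proof.* Fix $0<R<1$ and $0<\eta<\frac12$. For small $\delta>0$, take as centres the $s$ points of $\delta(\mathbb Z+i\mathbb Z)$ in $\mathbb D_R$, and give every hole radius $\eta\delta$. Define a real symmetric matrix $M$ and a number $\lambda$ by
$$M_{ij}=\frac{\eta^2\delta^2}{|1-c_i\bar c_j|^2},\qquad\lambda=\frac1s\sum_{i,j}M_{ij}.$$
For $z\in H_i$ we have
$$|T_j'(z)|=\frac{\eta^2\delta^2}{|1-\bar c_jz|^2}\ge\theta M_{ij},\qquad\theta=\Bigl(1+\frac\delta{1-R}\Bigr)^{-2}.$$
Since $T_j(\mathbb D)\subset H_j$, the chain rule gives, for even $\ell$,
$$\sum_i\sum_{|\tau|=\ell}|\tau'(c_i)|\ge\theta^\ell\,\mathbf 1^{\mathsf T}M^\ell\mathbf 1\ge s(\theta\lambda)^\ell.$$
Here $\mathbf 1$ is the all-ones vector, and the last step is the spectral theorem together with Jensen's inequality.

As $\delta\to0$, we have $\theta\to1$ and $s\delta^2\to\pi R^2$. By convergence of Riemann sums,
$$\lambda\to\frac{\pi\eta^2}{R^2}\int_{\mathbb D_R}\int_{\mathbb D_R}\frac{dA(z)\,dA(\zeta)}{|1-z\bar\zeta|^2}=\frac{\pi\eta^2}{R^2}\sum_{k\ge1}\frac{R^{4k}}{k^2}.$$
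As $R\to1$ and $\eta\to\frac12$, the right side tends to $\pi^3/24>1$. So we can choose $R$, $\eta$ and $\delta$ with $\theta\lambda>1$. The series then diverges at one of the centres $c_i$. $\square$

## References

[Ba] G. Baxter, *A convergence equivalence related to polynomials orthogonal on the unit circle*, Trans. Amer. Math. Soc. 99 (1961), 471–487.

[DMN] P. Dragnev, E. Miña-Díaz and M. Northington V, *Asymptotics of Carleman polynomials for level curves of the inverse of a shifted Zhukovsky transformation*, arXiv:1212.1816.

[He] J. Henegan, Ph.D. dissertation, University of Mississippi, 2017, egrove.olemiss.edu/etd/1066.

[HM] J. Henegan and E. Miña-Díaz, *Asymptotics of polynomials orthogonal over circular multiply connected domains*, arXiv:1904.04810.

[Ko] P. P. Korovkin, *The asymptotic representation of polynomials orthogonal over a region*, Dokl. Akad. Nauk SSSR (1947).

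[Mi] V. Mityushev, *Convergence of the Poincaré series for some classical Schottky groups*, Proc. Amer. Math. Soc. 126 (1998), 2399–2406.

[MMS] A. Martínez-Finkelshtein, K. T.-R. McLaughlin and E. B. Saff, *Szegő orthogonal polynomials with respect to an analytic weight: canonical representation and strong asymptotics*, arXiv:math/0502300.

[SS] E. B. Saff and N. Stylianopoulos, *Relative asymptotics of orthogonal polynomials for perturbed measures*, arXiv:1608.01803.

[SSST] E. B. Saff, H. Stahl, N. Stylianopoulos and V. Totik, *Orthogonal polynomials for area-type measures and image recovery*, arXiv:1403.6456.
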